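\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frP}{\mathfrak{P}}
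\newcommand{\tilW}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\Qwr}{Q^{wr}_{n-1}}
\newcommand{\Qinf}{Q^{inf}_{n-1}}
\newcommand{\Qbig}{Q^{\diamondsuit}_{n-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Honeycombs and restriction of weights]
{Mirror symmetry for honeycombs by restriction of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gammage and Nadler that
torus-equivariant matrix factorizations of $z_1\cdots z_{n+1}$ are
equivalent, compatibly with the affine Weyl group, to the wrapped category
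of the permutohedral honeycomb. The mirror functor is given by a formula: the
weight spaces of a factorization at the permutohedra around a face already
form a twisted complex at that face. The functor is an equivalence because
the projection of a box is convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry matches the $(n-1)$-dimensional pair of pants
with the Landau--Ginzburg model $(\BA^{n+1},W=z_1\cdots z_{n+1})$. Passing to
the universal abelian cover of the pants corresponds to imposing equivariance
for the torus $\TT^n=\{W=1\}$. Gammage and Nadler \cite{GN} proved a version
of this statement in which the $A$-model is glued from type $A$ quiver
categories along a polyhedral skeleton, the honeycomb $\frH_{n-1}$. Other
versions are due to Sheridan \cite{Sh}, Abouzaid et al.\ \cite{AAEKO}, Nadler
\cite{Nwms}, and Lekili--Polishchuk \cite{LP}; these concern different
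realizations of the $A$-model.

This paper reproves the main theorem of \cite{GN}. The original argument, the
only one known to us, constructs a family of rank-one branes, identifies some
of them with skyscrapers using a quiver with relations, and assembles them
into a functor by presenting $\Coh(W^{-1}(0))$ as a colimit over coordinate
subspaces. It then compares generating morphisms on the two sides. Here we
write down the functor on all objects at once, so that its coherence and its
symmetry hold strictly. One convexity argument then gives both full
faithfulness and essential surjectivity, with no calculation of morphisms
between generators.

Several of the ideas have earlier sources. We keep from \cite{GN} the plan of
showing that generators are sent to objects corepresenting stalks. The local
categories are those of Nadler \cite{Ncyc}. Their description by
factorizations of $x^m$ is due to Dyckerhoff--Kapranov \cite{DK}, and
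factorizations over general cyclic posets were studied by Igusa--Todorov
\cite{IT}. Our passage between the two local descriptions is an elementary
case of curved Koszul duality \cite{Po,Tu}. Rounding real points to lattice
points is a familiar device in toric mirror symmetry \cite{Bo,FH}, and our use
of contractible sublevel sets is modeled on the Bayer--Sturmfels criterion for
cellular resolutions \cite{BS}.

\subsection{Combinatorics}
The permutohedra bounded by $\frH_{n-1}$ are indexed by the weight lattice
$\Lambda_n=\ZZ^{n+1}/\ZZ\one$ of $\TT^n$, where $\one=(1,\dots,1)$. The
weights of the permutohedra around a face lift to a totally ordered subset
$S\subset\ZZ^{n+1}$. Hence any $a\in\ZZ^{n+1}$ can be rounded up to an element
$a_S\in S$. The faces on which $a_S$ obeys a given upper bound are dual to the
simplices in the projection of a box. This allows us to compute the one
homotopy limit we need (Proposition~\ref{prop:limit}).

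\subsection{Mirror symmetry}
Let $(M,d)$ be an equivariant matrix factorization. At the face $S$ we place
the weight spaces $M_s$ for $s\in S$, together with $d$ and the monomials
leading from each weight to the next. At a vertex of the hexagonal tiling, for
instance, this is
\[
M_0\xrightarrow{\ z_1\ }M_{\lambda_1}\xrightarrow{\ z_2\ }
M_{\lambda_1+\lambda_2}\xrightarrow{\ z_3\ }M_0 .
\]
The identity $d^2=W$ is exactly the Maurer--Cartan equation in the local
category. The resulting functor $\Phi$ takes values in the infinitesimally
wrapped category $\Qinf$.

\begin{theorem}[Theorem~\ref{thm:main} below]
The wrapped category $\Qwr$ is a full subcategory of $\Qinf$, and $\Phi$ is an
equivalence
\[
\MF(\BA^{n+1},W)^{\TT^n}\xrightarrow{\ \sim\ }\Qwr ,
\]
equivariant for $\tilW_n=\Lambda_n\rtimes\Sigma_{n+1}$. It sends coordinate
subspaces to the rank-one branes of \cite{GN}, and factorizations of $W$ into
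two nonconstant monomials to skyscrapers.
\end{theorem}

Besides the definitions and the standard description of the tiling, the proof
uses Orlov's theorem on singularity categories, Quillen's Theorem~A, and
generalities on compact objects. Each is stated where it is needed. The
symplectic interpretation of $\Qwr$ in \cite[\S4]{GN} is a separate result,
which we do not revisit.

\subsection{Notation and conventions}
Let $n\geq1$, and let $k$ be an algebraically closed field of characteristic
zero. Categories of branes are $\ZZ/2$-graded over $k$, and their limits and
colimits are homotopy limits and colimits. Signs for $A_\infty$-categories
follow \cite{Se}. A strictly commuting diagram of $A_\infty$-functors is
regarded as a diagram of dg categories by taking functorial dg envelopes
\cite{COS}. We order $\ZZ^{n+1}$ coordinatewise.

\medskip
\begin{center}
\begin{tabular}{l|l}
\hline
$\lambda_i$, $\lambda_I$ & Standard basis of $\ZZ^{n+1}$; the sum
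$\sum_{i\in I}\lambda_i$\\
$V_n$ & $\RR^{n+1}/\RR\one$\\
$A$ & $k[z_1,\dots,z_{n+1}]$, graded by $\Lambda_n$ with $z_i$ of weight
$\lambda_i$\\
$z^a$ & The monomial with exponent $a\in\NN^{n+1}$\\
$M_a$ & Weight space of $M$ at the class of $a\in\ZZ^{n+1}$\\
$A\langle a\rangle$ & Free module on one generator of weight $a$\\
$X_n$ & $\Spec A/(W)$\\
\hline
\end{tabular}
\end{center}

\section{Combinatorial $A$-model}

\subsection{Honeycomb}
Let $\frP_n\subset V_n$ be the permutohedron whose vertices form the
$\Sigma_{n+1}$-orbit of $\frac1{n+1}\sum_i i\lambda_i$. Its translates by
$\Lambda_n$ tile $V_n$, and their boundaries make up $\frH_{n-1}$.

\begin{defn}
A \emph{chain} is a nonempty totally ordered subset $S\subset\ZZ^{n+1}$ with
$S+\one=S$. We write $s^+$ for the successor of $s\in S$, and $\bar S$ for the
image of $S$ in $\Lambda_n$, with its induced cyclic order. Let $P$ be the
poset of chains, with an arrow $S'\to S$ whenever $S\subset S'$.
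\end{defn}

If $|\bar S|=m$, then one period of $S$ has the form
$s_0<s_1<\dots<s_m=s_0+\one$. Here $s_j-s_{j-1}=\lambda_{I_j}$ for an ordered
partition $(I_1,\dots,I_m)$ of $\{1,\dots,n+1\}$. Let $\Delta_S\subset V_n$ be
the relatively open simplex with vertex set $\bar S$. Its points are those
having a lift
\[
s_0+\textstyle\sum_j t_j\lambda_{I_j}\in\RR^{n+1},
\qquad 1>t_1>\dots>t_m=0 .
\]
If we add $t\one$ to this lift and let $t$ run from $0$ to $1$, its
coordinatewise floor runs through $s_0,\dots,s_m$. Therefore
\begin{equation}\label{eq:floor}
S=\{\lfloor\tilde v\rfloor \mid \tilde v\in\RR^{n+1}\text{ lifts }v\}
\qquad\text{for every }v\in\Delta_S .
\end{equation}

The $\Delta_S$ are the simplices of the triangulation of $V_n$ by the
hyperplanes $v_i-v_j\in\ZZ$. It is classical that this triangulation is dual
to the tiling by permutohedra (see \cite[Ch.~21]{CS}): the face dual to
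$\Delta_S$ lies on exactly the tiles $\frP_n+s$ with $s\in\bar S$. So $P$ is
the face poset of the tiling. The faces of $\frH_{n-1}$ are the chains with
$m\geq2$, and its facets are those with $m=2$. At a vertex, consecutive
elements of $\bar S$ differ by some $\lambda_i$, so our cyclic orders agree
with those of \cite[\S2.3]{GN}.

\subsection{Rounding}

\begin{defn}
For $a\in\ZZ^{n+1}$ and a chain $S$, let $a_S$ be the least $s\in S$ with
$s\geq a$.
\end{defn}

Fix a chain $F$ and elements $a^1,\dots,a^r\in F$, with $r\geq 1$. They
determine an order-preserving map
\begin{equation}\label{eq:eps}
\epsilon:P\longrightarrow E:=(\NN^{n+1})^r,\qquad
\epsilon(S)=(a^j_S-a^j)_{j=1}^r ,
\end{equation}
and $\epsilon(F)=0$.

\begin{lemma}\label{lem:convex}
Let $c=(c^j)\in E$.
\begin{enumerate}
\item The poset $\{S\mid\epsilon(S)\leq c\}$ has contractible nerve.
\item If $\epsilon^{-1}(c)$ is nonempty, it has a terminal object $S_c$.
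\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\epsilon(S)\leq c$ if and only if, for each $j$, some $s\in S$
satisfies $a^j\leq s\leq a^j+c^j$. By \eqref{eq:floor}, the union $U$ of the
corresponding simplices $\Delta_S$ is the intersection of the images in $V_n$
of the $r$ boxes
\[
\textstyle\prod_i\,[\,a^j_i,\ a^j_i+c^j_i+1)\subset\RR^{n+1}.
\]
So $U$ is convex, and it contains $\Delta_F$. The condition on $S$ is
preserved by enlarging $S$, so $U$ is the complement of a subcomplex. It
therefore deformation retracts onto the nerve in question, viewed inside the
barycentric subdivision.

(2) Take $S_c=\{a^j+c^j\}_j+\ZZ\one$. It is contained in every chain of the
fiber, so it is a chain, and it belongs to the fiber.
\end{proof}

\begin{prop}\label{prop:limit}
Let $h$ be a $P$-diagram of $\ZZ/2$-graded complexes such that
$h(S')\to h(S)$ is an equivalence whenever $S\subset S'$ and
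$\epsilon(S)=\epsilon(S')$. Then $\lim_P h\to h(F)$ is an equivalence.
\end{prop}

\begin{proof}
Call a diagram \emph{good} if it satisfies the conclusion. Good diagrams are
closed under equivalences, extensions and homotopy limits. Quillen's Theorem~A
\cite[Theorem~4.1.3.1]{Lu} says that pullback along a map of posets with
property (1) of Lemma~\ref{lem:convex} preserves limits. Thus for any
$E$-diagram $g$ we have $\lim_P\epsilon^*g\simeq\lim_Eg\simeq g(0)$, and
$\epsilon^*g$ is good.

Represent $h$ by a strict diagram, and write $|c|$ for the sum of the entries
of $c\in E$. Let $h_\ell$ be the quotient of $h$ in which $h(S)$ is replaced
by zero whenever $|\epsilon(S)|>\ell$. Then $h_{-1}=0$ and
$h\simeq\lim_\ell h_\ell$, since the tower stabilizes at each $S$. So it
suffices to show that the kernel of $h_\ell\to h_{\ell-1}$ is good.

Define an $E$-diagram $g$ by $g(c)=h(S_c)$ if $c\in\epsilon(P)$ and
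$|c|=\ell$, and $g(c)=0$ otherwise, with all nonidentity arrows zero. Distinct
$c$ with $|c|=\ell$ are incomparable, so the maps
$h(S)\to h(S_{\epsilon(S)})$ define a morphism from the kernel to
$\epsilon^*g$. It is an equivalence by hypothesis.
\end{proof}

\subsection{Quantization}\label{sec:quant}
We recall the definitions from \cite[\S\S2--3]{Ncyc} and \cite[\S2.4]{GN}.
Let $S$ be a chain with $|\bar S|=m$. The strictly unital $A_\infty$-category
$\cA_S$ has an object $\ul s$ for each $s\in\bar S$. Its morphisms have a
basis consisting of the units $e$ and odd arrows $\alpha:\ul s\to\ul{s^+}$.
Apart from the unit laws, its only nonzero operations are
$\mu^m(\alpha,\dots,\alpha)=e$.

For $S\subset S'$ there is a strictly unital restriction functor
$\cA_{S'}\to\cA_S$, after adjoining zero objects. It fixes the objects in
$\bar S$ and kills the others. It takes the string of arrows joining two
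consecutive elements of $S$ to $\alpha$, and every other string of arrows to
zero. These functors compose strictly.

\begin{defn}
Let $\cC_S=\Tw\cA_S$ be the category of twisted complexes, and set
\[
\Qinf=\lim_{P}\cC_S,\qquad
\Qwr=\Idem\bigl(\colim_{P^{op}}\cC_S\bigr),\qquad
\Qbig=\lim_P\Ind\cC_S .
\]
The limits are taken along restrictions and the colimit along their left
adjoints.
\end{defn}

The chains with $m=1$ are omitted in \cite{GN}. They are maximal in $P$ and
have $\cC_S\simeq0$, so including them changes nothing. Each element of
$\tilW_n$ lifts to an order-preserving affine automorphism of $\ZZ^{n+1}$,
unique up to translation by $\ZZ\one$. Hence $\tilW_n$ acts on $P$, and by
relabeling on all three categories.

The category $\Qinf$ is a full subcategory of $\Qbig$. Moreover, $\Ind$
preserves colimits, and a colimit of presentable categories is the limit of
the diagram of right adjoints \cite[\S5.5.3]{Lu}. So $\Ind\Qwr\simeq\Qbig$,
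and \emph{$\Qwr$ is the category of compact objects of $\Qbig$}. This
identification is natural in the diagram, hence $\tilW_n$-equivariant.

If $F$ is a facet and $a\in F$, the \emph{stalk} of $\cG\in\Qbig$ along $F$,
on the side of $\frP_n+a$, is $\Hom(\ul a,\cG_F)$. The \emph{skyscraper}
$\delta_{F,a}$ is the object corepresenting this functor.

\subsection{Twisted complexes as factorizations}
The operations of $\cA_S$ and the components of the restriction functors
vanish on long enough inputs. The formulas defining twisted complexes and the
induced functors \cite[\S3]{Se} are therefore finite sums, even without the
usual triangularity condition. Let $\hC_S$ be the $A_\infty$-category obtained
by dropping that condition and allowing multiplicity spaces of countable
dimension. It contains $\cC_S$ as a full subcategory, compatibly with
restriction.

An object of $\hC_S$ is a sum $X=\bigoplus_{s\in\bar S}X_s\otimes\ul s$, where
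the $X_s$ are $\ZZ/2$-graded vector spaces, with a Maurer--Cartan element
$d\otimes e+x\otimes\alpha$. Here $d:X_s\to X_s$ is odd and
$x:X_s\to X_{s^+}$ is even. The Maurer--Cartan equation reads
\begin{equation}\label{eq:mc}
(x^m-d^2)\otimes e+(xd-dx)\otimes\alpha=0 .
\end{equation}
In other words, $(X,d)$ is a factorization of $x^m$ over $k[x]$. Restriction
to a smaller chain discards some of the $X_s$ and composes the intervening
maps $x$.

Let $\cM_S$ be the dg category with the same objects, whose morphisms are the
families $f=(f_s:X_s\to Y_s)$ commuting with $x$, with differential the graded
commutator $[d,f]$. For an arbitrary homogeneous family $f$, the differential
in $\hC_S$ is
\begin{equation}\label{eq:diff}
\mu^1(f\otimes e)=(-1)^{|f|}[d,f]\otimes e+(xf-fx)\otimes\alpha .
\end{equation}
By this formula and strict unitality, $f\mapsto f\otimes e$ is a functor
$\cM_S\to\hC_S$ with no higher components, and it commutes strictly with
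restriction.

Call $X$ \emph{free} if $\bigoplus X_s$ is a free $k[x]$-module on homogeneous
generators, each lying in a single $X_s$.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item If $X$ is free, then $\Hom_{\cM_S}(X,Y)\to\Hom_{\hC_S}(X,Y)$ is a
quasi-isomorphism for every $Y$.
\item The totalization of a short exact sequence of closed even morphisms in
$\cM_S$ is a zero object of $\hC_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f\mapsto xf-fx$ from $\bigoplus\Hom(X_s,Y_s)$ to
$\bigoplus\Hom(X_s,Y_{s^+})$ has kernel $\Hom_{\cM_S}(X,Y)$. It is surjective:
given $g$, set $f=0$ on the generators and continue by
$f(x\xi)=xf(\xi)-g(\xi)$. Let $H$ be a graded complement to the kernel. Then
\eqref{eq:diff} gives
\[
\Hom_{\hC_S}(X,Y)=\Hom_{\cM_S}(X,Y)\oplus H\oplus\mu^1(H),
\]
and $\mu^1$ is injective on $H$. So the last two summands form an acyclic
complex.

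(2) By strict unitality, $\Hom_{\hC_S}(Y,-)$ is a dg functor on $\cM_S$. It
preserves short exact sequences, since these split as sequences of vector
spaces. Hence it takes the totalization to an acyclic complex, for every $Y$.
\end{proof}

\section{Mirror symmetry}

\subsection{Landau--Ginzburg $B$-model}
Let $\Fact$ be the $\ZZ/2$-dg category of finitely generated
$\Lambda_n$-graded $A$-modules $M=M^0\oplus M^1$ with an odd endomorphism $d$
satisfying $d^2=W$. All maps are required to preserve weights. The objects
that are graded free over $A$ form the subcategory
$\MF=\MF(\BA^{n+1},W)^{\TT^n}$. Let $\cD$ be the dg quotient of $\Fact$ by the
totalizations of short exact sequences.

A bounded complex of finitely generated graded $A/(W)$-modules becomes an
object of $\Fact$ when degrees are reduced modulo $2$. We use Orlov's theorem
\cite{O} in the following form: the induced functors
\begin{equation}\label{eq:orlov}
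\MF\longrightarrow\cD\longleftarrow\Coh(X_n)^{\TT^n}/\Perf(X_n)^{\TT^n}
\end{equation}
are equivalences. See \cite{EP} for this formulation, and \cite{PV},
\cite[Proposition~3.14]{BFK} and \cite[\S3]{H} for the equivariant
case.\footnote{These references allow graded projective components. Such
modules are stably free by the graded syzygy theorem, so they can be made free
by adding a contractible factorization.}
This defines the projection $\Coh(X_n)^{\TT^n}\to\MF$. For $M\in\MF$, the
surjection
\begin{equation}\label{eq:coker}
M\longrightarrow\coker(d:M^1\to M^0)
\end{equation}
has contractible kernel, so it is an isomorphism in $\cD$.

\begin{defn}
For $a<b\leq a+\one$ in $\ZZ^{n+1}$, let $K_{a,b}\in\MF$ be
\[
A\langle a\rangle\xrightarrow{\ z^{a+\one-b}\ }A\langle b\rangle
\xrightarrow{\ z^{b-a}\ }A\langle a\rangle ,
\]
with $A\langle a\rangle$ even. Its cokernel is $A\langle a\rangle/(z^{b-a})$.
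\end{defn}

\begin{lemma}\label{lem:B}
The category $\MF$ is generated by the $K_{a,b}$ under shifts and cones, and
it is idempotent complete.
\end{lemma}

\begin{proof}
Let $M\in\MF$ have cokernel $N$. Each weight space of $A/(W)$ is spanned by a
single monomial, so its homogeneous prime ideals are generated by variables.
Thus $N$ has a finite filtration whose quotients are twists of modules
$A/(z_i:i\in I)$ with $I\neq\emptyset$. Each of these has a finite Koszul
resolution by sums of twists of one $A/(z_i)$, and these twists are the
cokernels of the $K_{a,a+\lambda_i}$. This proves the first claim.

An idempotent of $M$ in $H^0\MF$ is represented by a closed morphism, which
induces an endomorphism $p$ of $N$. Since $N$ is finitely generated and has
finite-dimensional weight spaces, its endomorphism algebra is
finite-dimensional. By Fitting's lemma $N=N'\oplus N''$, with $p$ invertible
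on $N'$ and nilpotent on $N''$. As $p$ is idempotent in $H^0\cD$, it there
equals the projection onto $N'$, and so it splits.
\end{proof}

\subsection{The mirror functor}

\begin{cons}
For $(M,d)\in\Fact$ and a chain $S$, set
\[
M|_S=\bigoplus_{s\in\bar S}M_s\otimes\ul s,\qquad
x=z^{s^+-s}:M_s\to M_{s^+}.
\]
Then $x$ commutes with $d$ and $x^m=W=d^2$, which is \eqref{eq:mc}. We obtain
functors $\Fact\to\cM_S\to\hC_S$ satisfying
\[
(M|_{S'})|_S=M|_S\quad(S\subset S'),\qquad
(gM)|_{gS}=g(M|_S)\quad(g\in\tilW_n),
\]
strictly on objects and morphisms. Together they give a $\tilW_n$-equivariant
functor $\Fact\to\lim_P\hC_S$, which descends to $\cD$ by
Lemma~\ref{lem:local}(2).

By \eqref{eq:coker}, each object of $\cD$ is isomorphic to an $A/(W)$-module
$N$ with $d=0$. Then $N|_S$ is finite-dimensional and $x$ is nilpotent on it,
so $N|_S\in\cC_S$. The functor therefore lands in the full subcategory
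$\Qinf$, and we have constructed a $\tilW_n$-equivariant functor
\[
\Phi:\MF\simeq\cD\longrightarrow\Qinf .
\]
Let $\bar\Phi:\Coh(X_n)^{\TT^n}\to\Qinf$ be its composite with the projection.
\end{cons}

\begin{example}\label{ex:branes}
Let $J\subsetneq\{1,\dots,n+1\}$ and $\cO_{\BA^J}=k[z_j:j\in J]$. The
monomials in $\cO_{\BA^J}|_S$ are indexed by
$S\cap\sum_{j\in J}\NN\lambda_j$. This is a possibly empty interval
$s_1<\dots<s_\ell$ of $S$, and it injects into $\bar S$. Hence
\[
\cO_{\BA^J}|_S=\bigl(\ul{s_1}\xrightarrow{\alpha}\cdots
\xrightarrow{\alpha}\ul{s_\ell}\bigr).
\]
These twisted complexes make up the rank-one brane $\cB_{\frP_n,J}$ of
\cite[\S2.5]{GN}. The variables $z_j$, for $j\in J$, give commuting maps
$\cB_{\frP_n+\lambda_j,J}\to\cB_{\frP_n,J}$, and the Koszul sequences identify
their cones with $\cB_{\frP_n,J\setminus\{j\}}$. These are the data by which
the functor called $\bar\Phi$ is specified in \cite[\S3.3]{GN}.
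\end{example}

\begin{example}\label{ex:simple}
Let $s\in S$. The cokernel of $K_{s,s^+}$ has a monomial basis indexed by the
$c\in\ZZ^{n+1}$ with $c\geq s$ and $c\not\geq s^+$. The only such $c$ in $S$
is $s$, so $K_{s,s^+}|_S\simeq\ul s$.
\end{example}

\subsection{Main result}

\begin{prop}\label{prop:corep}
Suppose that $K\in\MF$ has a homogeneous basis $\xi_1,\dots,\xi_r$ whose
weights are represented by elements $a^1,\dots,a^r$ of one chain $F$. Then for
every $\cG\in\Qbig$, restriction to $F$ is an equivalence
\[
\Hom_{\Qbig}(\Phi K,\cG)\xrightarrow{\ \sim\ }\Hom_{\Ind\cC_F}(K|_F,\cG_F).
\]
\end{prop}

\begin{proof}
The left side is $\lim_Ph$, where $h(S)=\Hom(K|_S,\cG_S)$. We verify the
hypothesis of Proposition~\ref{prop:limit} for the map \eqref{eq:eps}.

For any chain $S$, the space $K|_S$ has the basis $z^{s-a^j}\xi_j$, where
$s\in S$ and $s\geq a^j$, and $x$ replaces $s$ by $s^+$. So $K|_S$ is free on
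the generators $z^{a^j_S-a^j}\xi_j$, which depend only on $\epsilon(S)$. A
morphism in $\cM_S$ out of a free object is a choice of images for its
generators. Therefore, if $S\subset S'$ and $\epsilon(S)=\epsilon(S')$, the
restriction map
\[
\Hom_{\cM_{S'}}(K|_{S'},Y)\longrightarrow\Hom_{\cM_S}(K|_S,Y|_S)
\]
is bijective for every $Y\in\cC_{S'}$. By Lemma~\ref{lem:local}(1), the
corresponding map of morphism complexes in $\hC_{S'}$ and $\hC_S$ is a
quasi-isomorphism. This extends to $Y\in\Ind\cC_{S'}$, because both sides
commute with filtered colimits. Taking $Y=\cG_{S'}$ shows that
$h(S')\to h(S)$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:main}
Inside $\Qbig$ we have $\Qwr\subset\Qinf$. The functor $\bar\Phi$ is the
composite
\[
\Coh(X_n)^{\TT^n}\longrightarrow\MF(\BA^{n+1},W)^{\TT^n}
\xrightarrow{\ \Phi\ }\Qwr\hookrightarrow\Qinf ,
\]
in which $\Phi$ is a $\tilW_n$-equivariant equivalence. If $F$ is the facet
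between $\frP_n+a$ and $\frP_n+a+\lambda_I$, then
$\Phi(K_{a,a+\lambda_I})\simeq\delta_{F,a}$.
\end{theorem}

\begin{proof}
We first show that $\Phi:\MF\to\Qbig$ is fully faithful. Let $K=K_{a,b}$, let
$F$ be the chain $\{a,b\}+\ZZ\one$, and let $M\in\MF$. There is a commutative
square
\[
\begin{array}{ccc}
\Hom_{\MF}(K,M)&\longrightarrow&\Hom_{\Qbig}(\Phi K,\Phi M)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Hom_{\cM_F}(K|_F,M|_F)&\longrightarrow&\Hom_{\hC_F}(K|_F,M|_F).
\end{array}
\]
The left map is bijective, since evaluation on the two generators identifies
both of its terms with $M_a\oplus M_b$. The bottom map is an equivalence by
Lemma~\ref{lem:local}(1), and the right map by Proposition~\ref{prop:corep}.
So the top map is an equivalence. As the $K_{a,b}$ generate $\MF$, the functor
is fully faithful.

Next we identify the image. Restriction $\cG\mapsto\cG_F$ preserves colimits,
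so Proposition~\ref{prop:corep} shows that each $\Phi K_{a,b}$ is compact.
Together with Example~\ref{ex:simple}, it also gives
\begin{equation}\label{eq:stalk}
\Hom(\Phi K_{s,s^+},\cG)\simeq\Hom(\ul s,\cG_S)
\qquad\text{for every chain $S$ and }s\in S .
\end{equation}
The objects $\ul s$ generate $\cC_S$, so any $\cG$ right orthogonal to all the
$\Phi K_{a,b}$ is zero. A set of compact objects with zero right orthogonal
generates all compact objects under shifts, cones and summands
\cite[Theorem~2.1]{Ne}. By Lemma~\ref{lem:B} and full faithfulness, the
essential image of $\Phi$ is therefore exactly the category $\Qwr$ of compact
objects.

By construction $\Phi$ is equivariant and takes values in $\Qinf$, which gives
the inclusion and the factorization. The last assertion is \eqref{eq:stalk}
for a facet.
\end{proof}

\end{document}
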